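\documentclass[11pt]{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\nit}{\noindent}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{example}{Example}[section]

\begin{document}
\title{An Elementary Proof of the Bending Dichotomy for\\ Large Time Front Speeds in Two Dimensional Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The G-equation, the F-equation and the KPP reaction-diffusion-advection (RDA) equation each assign a large time front speed to a flow of amplitude $A$. For steady periodic incompressible planar flows of mean zero, Xin and Yu proved that the three models obey the same dichotomy. If all periodic orbits have zero rotation vector, the speeds are sublinear in $A$. If one has rotation vector $Q\ne0$, the speeds are bounded in the directions perpendicular to $Q$ and grow linearly in all others. We give a short proof based on two explicit functions: the time average of the particle displacement, and a cutoff of the stream function. No weak KAM theory, ergodic theory or formula for the limiting KPP growth rate is needed. The same two functions give the growth rate of the viscous F-equation and the upper bound $A/\log A$ in cellular flows.
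\end{abstract}

\section{Introduction}

Stirring makes a premixed flame travel faster, and one would like to know how its large time speed depends on the stirring amplitude $A>0$. Sublinear dependence is called the \emph{bending effect}. We consider three standard models with fluid velocity $AV(x)$, where $V$ is smooth, periodic, divergence free and of mean zero. The laminar speed, the diffusivity and the reaction time are set to one.
\medskip

\nit$\bullet$ ({\bf G-equation model}). The front speed in the direction $p$ is the number $\alpha_A(p)$ for which
\begin{equation}\label{G}
|p+Du|+AV\cdot(p+Du)=\alpha_A(p)
\end{equation}
has continuous periodic viscosity solutions up to an arbitrarily small error in the right hand side \cite{CNS,XY10}.
\medskip

\nit$\bullet$ ({\bf F-equation model}). Let $\beta_A(p)$ be the number for which
\begin{equation}\label{F}
|p+Du|^2+AV\cdot(p+Du)=\beta_A(p)
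\end{equation}
has a periodic viscosity solution. For a KPP reaction $f$ with $r=f'(0)>0$, the front speed of Majda and Souganidis \cite{MS} is
\begin{equation}\label{gamma}
\gamma_A(p)=\inf_{\lambda>0}\frac{r+\beta_A(\lambda p)}{\lambda}.
\end{equation}

\nit$\bullet$ ({\bf RDA model}). Let $\kappa_A(p)$ be the number for which the viscous F-equation
\begin{equation}\label{K}
-\Delta u+|p+Du|^2+AV\cdot(p+Du)=\kappa_A(p)
\end{equation}
has a smooth periodic solution. The KPP front speed is (see \cite{Xin})
\begin{equation}\label{cstar}
c_p^*(A)=\inf_{\lambda>0}\frac{r+\kappa_A(\lambda p)}{\lambda}.
\end{equation}

Zlato\v s \cite{Z} and El Smaily and Kirsch \cite{EK} expressed $\lim_{A\to\infty} c_p^*(A)/A$ as a constrained supremum over first integrals of $V$. In two dimensions, \cite{EK} also characterized its positivity by unbounded periodic streamlines, and Ryzhik and Zlato\v s \cite{RZ} related the boundedness of $c_p^*(A)$ to the solvability of $V\cdot(p+D\phi)=0$. The dichotomy for all three models is due to Xin and Yu \cite[Theorem 3.3]{XY11}. See \cite{XY14,JXY} for subsequent work on the G-equation.

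The proof in \cite{XY11} has several stages. Mather measures and a gradient estimate for \eqref{F} represent the inviscid growth rate by an invariant measure. The theorems of Birkhoff and Poincar\'e replace that measure by a periodic orbit, and the RDA model enters through the formula of \cite{Z}. The bounded direction is handled by gluing a function across strips of the plane. Finally, a second recurrence argument produces an orbit running opposite to the given one.

Our purpose is to replace these stages by two direct constructions. If all rotation vectors vanish, the time averaged displacement is a test function that proves bending in all the models at once. If $Q\ne0$ is a rotation vector, a cutoff of the stream function gives a first integral $g$ with $\int gV=Q$. Then the densities $1\pm sg$ give linear growth for both signs of $p\cdot Q$. The field $gV$, turned through a right angle, is a constant plus a gradient, and this gives the bound for $p\cdot Q=0$.

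Several ingredients are not new. The lower bound by first integrals, Lemma \ref{test}(iii), goes back to Berestycki, Hamel and Nadirashvili \cite{BHN}. Perturbing a constant by a first integral with either sign is a remark in \cite{Z}, and first integrals built on a band of periodic orbits occur in \cite{XY11}. Replacing a function by its time average is a standard device in ergodic optimization \cite{J}. Step 1 of Lemma \ref{average} is a uniform version of the familiar fact that nonperiodic orbits approach the stagnation set \cite[Lemma 2.1]{JXY}. Each of these is proved here in the form we use.
\medskip

\nit{\bf Outline of the paper.}
\smallskip

\nit{\bf Section 2:} Statement and proof of the dichotomy.
\smallskip

\nit{\bf Section 3:} Two by-products, on the viscous F-equation and on cellular flows.
\smallskip

\nit{\bf Appendix:} Short proofs of two background facts that are quoted in \cite{XY11}.
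\medskip

\nit{\bf Assumptions and notations.}
\smallskip

\nit(1) $\T^2=\R^2/\Z^2$, unmarked integrals are over $\T^2$, and $y^\perp=(-y_2,y_1)$. Our assumptions on $V$ mean that $V=(DH)^\perp$ for a stream function $H\in C^\infty(\T^2)$.
\smallskip

\nit(2) $X_t$ is the flow of $V$ on $\R^2$. It preserves $H$ and commutes with integer translations. The orbit of $x$ is \emph{periodic}, with \emph{rotation vector} $Q=k/T$, if $X_T(x)=x+k$ for some $T>0$ and $k\in\Z^2$. Stagnation points count as periodic orbits with $Q=0$.
\smallskip

\nit(3) A \emph{first integral} is a function $g\in C^\infty(\T^2)$ with $V\cdot Dg=0$, that is, $\operatorname{div}(gV)=0$.
\smallskip

\nit(4) $S_A(p)$ is the largest of $\alpha_A(p)$, $\beta_A(p)$, $\gamma_A(p)$, $\kappa_A(p)$ and $c_p^*(A)$.
\smallskip

\nit(5) The two asymptotic growth rates are
$$
c_p=\inf_{\phi\in C^\infty(\T^2)}\max_{\T^2}V\cdot(p+D\phi),
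\qquad c_p^*=\lim_{A\to\infty}\frac{c_p^*(A)}{A}.
$$
By \eqref{rates} below, $c_p$ is the growth rate of the inviscid models. The estimates of Section 2 apply equally to the upper and lower limits of $c_p^*(A)/A$. That these agree is known \cite{Z,EK}, and is reproved in the Appendix.

\section{Bending Effect in the G-equation, F-equation and RDA Models}

In this section we prove the theorem of Xin and Yu, in a form that gives bounds for every $A$ in the second case.

\begin{theo}\label{main}
(i) If every periodic orbit has rotation vector zero, then
$$
c_p=c_p^*=0\quad\text{for all }p\in\R^2.
$$
(ii) If some periodic orbit has rotation vector $Q\ne0$, then there are constants $s,C>0$, depending only on $V$, $Q$ and $r$, such that for all $A>0$
\begin{align}
c_p^*(A)&\ge sA\,|p\cdot Q| &&\text{for all }p\in\R^2,\label{low}\\
S_A(p)&\le C\,(1+A\,|p\cdot Q|) &&\text{for }|p|=1.\label{up}
\end{align}
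In particular, $c_p\ge c_p^*>0$ if $p\cdot Q\ne0$, while $\alpha_A(p)$, $\beta_A(p)$, $\gamma_A(p)$, $\kappa_A(p)$, $c_p^*(A)\le C$ if $|p|=1$ and $p\cdot Q=0$.
\end{theo}

The two conclusions exclude each other. So the second holds if and only if there is a periodic orbit with nonzero rotation vector. The proof uses three lemmas.

\subsection{Bounds on Front Speeds from Test Functions}

\begin{lem}\label{test}
(i) For every $\phi\in C^\infty(\T^2)$,
$$
S_A(p)\le A\max_{\T^2}V\cdot(p+D\phi)+\max_{\T^2}\big(1+r+|p+D\phi|^2+|\Delta\phi|\big).
$$
(ii) $\alpha_A(p),\ \beta_A(p),\ \gamma_A(p)\ge Ac_p$.
\smallskip

\nit(iii) If $w$ is a first integral with $\int w^2=1$, then
$$
\kappa_A(p)\ge Ap\cdot\int w^2V-\int|Dw|^2.
$$
If also $\int|Dw|^2\le r$, then $c_p^*(A)\ge Ap\cdot\int w^2V$.
\end{lem}

\begin{proof}
(i) Evaluate \eqref{G}, \eqref{F} and \eqref{K} at a minimum point of $u-\phi$, using $|y|\le1+|y|^2$ for \eqref{G}. Then take $\lambda=1$ in \eqref{gamma} and \eqref{cstar}.

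(ii) Drop the nonnegative first term in \eqref{G} and \eqref{F}. The usual smoothing of viscosity subsolutions, recalled in the Appendix, gives $\alpha_A(p),\beta_A(p)\ge Ac_p$. The bound for $\gamma_A$ follows because $c_{\lambda p}=\lambda c_p$ for $\lambda>0$.

(iii) Write $\Delta u=\operatorname{div}(p+Du)$ in \eqref{K}, multiply by $w^2$ and integrate by parts. Since $\operatorname{div}(w^2V)=0$,
\begin{equation}\label{square}
\kappa_A(p)=\int|w(p+Du)+Dw|^2-\int|Dw|^2+Ap\cdot\int w^2V.
\end{equation}
This proves the first inequality. For the second, apply the first to $\lambda p$ in \eqref{cstar}.
\end{proof}

Divide these bounds by $A$, let $A\to\infty$, and take the infimum over $\phi$. With $w=1$ in (iii), we get
\begin{equation}\label{rates}
0\le c_p^*\le c_p=\lim_{A\to\infty}\frac{\alpha_A(p)}A=\lim_{A\to\infty}\frac{\beta_A(p)}A=\lim_{A\to\infty}\frac{\gamma_A(p)}A.
\end{equation}

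\subsection{Two Functions Built from the Flow}

Suppose that $V(x_0)\ne0$, and let $h_0=H(x_0)$. Choose a smooth curve $\sigma$, defined on an open interval $I\ni h_0$, with $\sigma(h_0)=x_0$ and $H(\sigma(h))=h$. Put
$$
\Psi(t,h)=X_t(\sigma(h)),\qquad (t,h)\in\R\times I.
$$
Then $H(\Psi(t,h))=h$. Thus $DH\cdot\Psi_h=1$, while $\Psi_t=(DH)^\perp$. So $\Psi$ is an area preserving local diffeomorphism. We call the open set $\Psi((-1,1)\times I)$, projected to $\T^2$, a \emph{box} around $x_0$.

Let $m_p$ be the supremum of $p\cdot Q$ over the rotation vectors $Q$ of all periodic orbits. A maximum point of $H$ is a stagnation point, so $m_p\ge0$.

\begin{lem}\label{average}
$c_p\le m_p$ for all $p\in\R^2$.
\end{lem}

\begin{proof}
Step 1: Fix $\epsilon>0$, and cover the compact set $\{|V|\ge\epsilon\}\subset\T^2$ by $N$ boxes. Consider an orbit arc that visits no point of $\T^2$ twice. It lies in one level set $\{H=h\}$, which meets a given box in at most the single piece $\Psi((-1,1)\times\{h\})$. So the arc spends time at most $2$ in each box, and outside the boxes its speed is below $\epsilon$. If its duration is at most $T$, its length is therefore at most $\epsilon T+2N\max|V|$.

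Every nonconstant orbit arc consists of full turns around a periodic orbit (possibly none), followed by an arc of this kind. Hence for all $x$ and all $T>0$,
\begin{equation}\label{disp}
p\cdot(X_T(x)-x)\le m_pT+|p|\,(\epsilon T+2N\max|V|).
\end{equation}

Step 2: Define the smooth periodic function
$$
\phi_T(x)=\frac1T\int_0^Tp\cdot(X_t(x)-x)\,dt.
$$
Differentiating $p\cdot x+\phi_T(x)$ along the flow gives
\begin{equation}\label{cob}
V(x)\cdot(p+D\phi_T(x))=\frac{d}{d\tau}\Big|_{\tau=0}\frac1T\int_0^Tp\cdot X_{t+\tau}(x)\,dt=\frac{p\cdot(X_T(x)-x)}{T}.
\end{equation}
By \eqref{disp}, $c_p\le m_p+|p|(\epsilon+2N\max|V|/T)$. Let $T\to\infty$ and then $\epsilon\to0$.
\end{proof}

\begin{lem}\label{band}
If a periodic orbit has rotation vector $Q\ne0$, then there is a first integral $g$ with $\int gV=Q$.
\end{lem}

\begin{proof}
Let $X_T(x_0)=x_0+k$ with $k=TQ\in\Z^2$, and form $\Psi$ at $x_0$. For $h$ near $h_0$, the point $X_T(\sigma(h))-k$ is near $x_0$ and lies on the level $h$. So it equals $\Psi(\tau(h),h)$, where $\tau$ is smooth and $\tau(h_0)=0$. In other words,
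$$
X_{T-\tau(h)}(\sigma(h))=\sigma(h)+k.
$$
After shrinking $I$, the orbit $\Gamma_h\subset\T^2$ of $\sigma(h)$ is thus periodic for every $h\in I$. Its rotation vector is $\theta(h)Q$, where $\theta=T/(T-\tau)>0$.

Let $U$ be the open set $\bigcup_{h\in I}\Gamma_h$, and take $\chi\in C_c^\infty(I)$. Define $g=\chi(H)$ on $U$ and $g=0$ elsewhere. It vanishes off a compact subset of $U$, namely the projection of $\{\Psi(t,h):h\in\operatorname{supp}\chi,\ 0\le t\le T-\tau(h)\}$. So $g$ is a smooth first integral. On $U$ we have $dx=dt\,dh$, with $t$ running once around $\Gamma_h$, and the time average of $V$ on $\Gamma_h$ is $\theta(h)Q$. Therefore
\begin{equation}\label{flux}
\int gV=\Big(\int_U\chi(H)\,\theta(H)\,dx\Big)Q.
\end{equation}
Choose $\chi\ge0$ so that the factor in parentheses is $1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
(i) Here $m_p=0$, so \eqref{rates} and Lemma \ref{average} give $0\le c_p^*\le c_p\le0$.

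(ii) Take $g$ from Lemma \ref{band}. Since $\int V=0$, we may subtract a constant and assume $\int g=0$. For a small $s>0$, the functions $w_\pm=\sqrt{1\pm sg}$ are first integrals with
$$
\int w_\pm^2=1,\qquad\int|Dw_\pm|^2\le r,\qquad\int w_\pm^2V=\pm sQ.
$$
Lemma \ref{test}(iii) gives \eqref{low}.

The field $gV$ is divergence free with mean $Q$. So $gV^\perp$ is curl free with mean $Q^\perp$, that is,
$$
gV^\perp=Q^\perp+D\phi\quad\text{for some }\phi\in C^\infty(\T^2).
$$
Write a unit vector as $p=aQ+bQ^\perp$, where $a=p\cdot Q/|Q|^2$ and $|b|\le1/|Q|$. Then
$$
V\cdot(p+bD\phi)=V\cdot(aQ+bgV^\perp)=a\,V\cdot Q.
$$
Lemma \ref{test}(i), applied to $b\phi$, gives \eqref{up}.
\end{proof}

\begin{example}[cat's eye flow, cf.\ \cite{XY11}]
Let $H=\sin2\pi x_1\sin2\pi x_2+\delta\cos2\pi x_1\cos2\pi x_2$ with $0<\delta\le1$. The curve
$$
2\pi(x_1-x_2)=\arccos\Big(\frac{1-\delta}{1+\delta}\cos2\pi(x_1+x_2)\Big)
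$$
lies in $\{H=0\}$, contains no stagnation point, and is invariant under translation by $(1,1)$. Hence \eqref{low} and \eqref{up} hold with $Q$ parallel to $(1,1)$.
\end{example}

\section{Viscous F-equation and Cellular Flows}

The two functions of Section 2.2 have further uses. Concentrating the cutoff on one orbit recovers \cite[Theorem 4.1]{XY11}, together with the exchange of the fast reaction and strong flow limits proved there.

\begin{theo}
For all $p\in\R^2$,
$$
\lim_{A\to\infty}\frac{\kappa_A(p)}A=\lim_{r\to\infty}c_p^*=c_p=m_p.
$$
\end{theo}

\begin{proof}
By Lemmas \ref{test}(i) and \ref{average}, both upper limits are at most $c_p\le m_p$. By Lemma \ref{test}(iii), both lower limits are at least $p\cdot\int w^2V$ for every first integral $w$ with $\int w^2=1$. It remains to approximate each rotation vector $Q$ by $\int w^2V$. For $Q=0$, take $w=1$. For $Q\ne0$, use the notation of Lemma \ref{band} and take $w=\chi(H)$ on $U$ and $w=0$ elsewhere, normalized in $L^2$. By \eqref{flux} with $\chi^2$ in place of $\chi$, we have $\int w^2V\to\theta(h_0)Q=Q$ as the support of $\chi$ shrinks to $h_0$.
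\end{proof}

Letting the averaging time depend on $A$ gives a rate of bending.

\begin{theo}\label{log}
Suppose that $|X_t(x)-x|\le M$ for all $x$ and $t$. Then there is $C>0$ such that $S_A(p)\le CA/\log A$ for $A\ge2$ and $|p|=1$.
\end{theo}

\begin{proof}
By Gronwall's inequality, $|DX_t|+|D^2X_t|\le Ce^{Lt}$ for $t\ge0$, where $C,L>0$ depend only on $V$. Hence Lemma \ref{test}(i) with $\phi=\phi_T$, together with \eqref{cob}, gives $S_A(p)\le AM/T+C'e^{2LT}$. Take $T=(\log A)/(4L)$.
\end{proof}

This applies to the cellular flow $H=\sin2\pi x_1\sin2\pi x_2$, each of whose orbits stays in one closed cell. For the inviscid models in that flow, the bound and a matching lower bound are known \cite{XY11,XY13}; we do not reprove the lower bound. For the G-equation, \cite{JXY} obtains the upper bound for Lipschitz flows whose periodic orbits are all contractible and of uniformly bounded size.

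\section{Appendix: Two Facts about the Cell Problems}

\nit{\bf$\bullet$ Smoothing of subsolutions.} \emph{If $u\in C(\T^2)$ satisfies $V\cdot(p+Du)\le a$ in the viscosity sense, then $c_p\le a$.}

This is the standard step behind the inf-max formulas for effective Hamiltonians. The function $u^\epsilon(x)=\max_y\{u(y)-|x-y|^2/(2\epsilon)\}$ is periodic and Lipschitz. At a point $x$ of differentiability, with maximizer $y$, we have $Du^\epsilon(x)=(y-x)/\epsilon$ and $V(y)\cdot(p+Du^\epsilon(x))\le a$. Also $|x-y|^2/(2\epsilon)\le u(y)-u(x)$, which tends to $0$ uniformly as $\epsilon\to0$. Since $V$ is Lipschitz, $V\cdot(p+Du^\epsilon)\le a+o(1)$ almost everywhere. Mollifying $u^\epsilon$ gives the claim.
\medskip

\nit{\bf$\bullet$ Existence of $c_p^*$.} \emph{The nonnegative function $A\mapsto c_p^*(A)/A$ is nonincreasing.}

This monotonicity is known for shear flows (see \cite{Z}), and was anticipated in general by Liu and Lou \cite{LL}. The weight $w^2$ below is the one in their min-max formula, which is of Donsker--Varadhan type \cite{DV}.

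Since $c_p^*(A)/A=\inf_{\lambda>0}(r+\kappa_A(\lambda p/A))/\lambda$, it suffices to show that $\kappa_B(p/B)\le\kappa_A(p/A)$ for $A<B$ and every $p$. Let $u_A$ solve \eqref{K} with $p/A$ in place of $p$, and define $u_B$ likewise. Put $b=2(p/B+Du_B)+BV$. Let $w^2$, with $w>0$ smooth and $\int w^2=1$, be the invariant density of $\Delta-b\cdot D$ on $\T^2$, that is, the principal eigenfunction of its adjoint. For $v\in C^\infty(\T^2)$ set
$$
J_A(v)=\int w^2\big(-\Delta v+|p/A+Dv|^2+V\cdot(p+ADv)\big),
$$
and define $J_B$ with the same $w$. Complete the square as in \eqref{square}, and use $\int wV\cdot Dw=0$. With $\psi=A(v+\log w)$, this gives
$$
J_A(v)=\int w^2\big(A^{-2}|p+D\psi|^2+V\cdot(p+D\psi)\big)-\int|Dw|^2.
$$
As $\psi$ ranges over all of $C^\infty(\T^2)$, we get $\inf J_B\le\inf J_A$. By the choice of $w$, $J_B(u_B+v)=J_B(u_B)+\int w^2|Dv|^2$. Consequently
$$
\kappa_B(p/B)=J_B(u_B)=\inf J_B\le\inf J_A\le J_A(u_A)=\kappa_A(p/A).
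$$

\section{Concluding Remarks}

The three models bend together because the same test functions bound all of them. Lemma \ref{test}, identity \eqref{cob} and the Appendix hold in any dimension. The plane is used in two ways: the stream function labels nearby streamlines, and a quarter turn makes a divergence free field curl free. Neither has a counterpart for general three dimensional flows, so the argument does not decide whether the models bend together there.

\begin{thebibliography}{99}
\bibitem{BHN} H. Berestycki, F. Hamel and N. Nadirashvili, \emph{Elliptic eigenvalue problems with large drift and applications to nonlinear propagation phenomena}, Comm. Math. Phys. 253 (2005).
\bibitem{CNS} P. Cardaliaguet, J. Nolen and P. E. Souganidis, \emph{Homogenization and enhancement for the G-equation}, Arch. Ration. Mech. Anal. 199 (2011).
\bibitem{DV} M. D. Donsker and S. R. S. Varadhan, \emph{On a variational formula for the principal eigenvalue for operators with maximum principle}, Proc. Nat. Acad. Sci. USA 72 (1975).
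\bibitem{EK} M. El Smaily and S. Kirsch, \emph{The speed of propagation for KPP reaction-diffusion equations within large drift}, Adv. Differential Equations 16 (2011); arXiv:0909.0985.
\bibitem{J} O. Jenkinson, \emph{Ergodic optimization}, Discrete Contin. Dyn. Syst. 15 (2006).
\bibitem{JXY} W. Jing, J. Xin and Y. Yu, \emph{Does Yakhot's growth law for turbulent burning velocity hold?}, arXiv:2412.18502.
\bibitem{LL} S. Liu and Y. Lou, \emph{Monotonicity of principal eigenvalue for elliptic operators with incompressible flow: A functional approach}, arXiv:1709.05606.
\bibitem{MS} A. Majda and P. E. Souganidis, \emph{Large scale front dynamics for turbulent reaction-diffusion equations with separated velocity scales}, Nonlinearity 7 (1994).
\bibitem{RZ} L. Ryzhik and A. Zlato\v s, \emph{KPP pulsating front speed-up by flows}, Commun. Math. Sci. 5 (2007).
\bibitem{Xin} J. Xin, \emph{An Introduction to Fronts in Random Media}, Springer, 2009.
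\bibitem{XY10} J. Xin and Y. Yu, \emph{Periodic homogenization of the inviscid G-equation for incompressible flows}, Commun. Math. Sci. 8 (2010).
\bibitem{XY11} J. Xin and Y. Yu, \emph{Analysis and comparison of large time front speeds in turbulent combustion models}, arXiv:1105.5607.
\bibitem{XY13} J. Xin and Y. Yu, \emph{Sharp asymptotic growth laws of turbulent flame speeds in cellular flows by inviscid Hamilton--Jacobi models}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 30 (2013).
\bibitem{XY14} J. Xin and Y. Yu, \emph{Asymptotic growth rates and strong bending of turbulent flame speeds of G-equation in steady two-dimensional incompressible periodic flows}, SIAM J. Math. Anal. 46 (2014).
\bibitem{Z} A. Zlato\v s, \emph{Sharp asymptotics for KPP pulsating front speed-up and diffusion enhancement by flows}, Arch. Ration. Mech. Anal. 195 (2010); arXiv:0704.1163.
\end{thebibliography}

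\end{document}
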